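\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toP}{\stackrel{\Pb}{\to}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Long memory score-driven models with state dependent score scale:\\ rough Volterra limits and uniqueness in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

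\begin{document}
\maketitle

\begin{abstract}
Wu and He showed that nearly unstable long memory score-driven models converge to a rough Ornstein--Uhlenbeck process when the scale of the score is asymptotically constant, and left the state dependent case open. We prove convergence to a rough Volterra equation whose diffusion coefficient, of at most linear growth, is the product of a monotone function and a positive continuous function. This covers rough CEV limits of every exponent in $(0,1]$, threshold limits, and positive continuous coefficients with no H\"older regularity. The main step is uniqueness in law for these equations, which holds also where pathwise uniqueness is known to fail. A Lindeberg condition suffices for convergence in $L^2$ and of finite dimensional distributions. Convergence in the Skorokhod space holds if and only if the largest normalized score is $o_{\Pb}(n^H)$, where $H$ is the Hurst parameter.
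\end{abstract}

\section{Introduction}

In a score-driven model \cite{CKL,Harvey}, a time varying parameter is updated by the scaled score of the observations. With lag weights of order $i^{-1-\alpha}$, $\alpha\in(1/2,1)$, and total weight close to one, such a model is a natural discrete counterpart of rough volatility \cite{GJR}. Wu and He \cite[Theorem 1]{WH} made this precise. They assume that the conditional standard deviation $U(\lambda)$ of the scaled score is bounded away from zero and infinity and tends to a constant as $|\lambda|\to\infty$, and that the scores have bounded moments of all orders. The rescaled parameter then converges to a rough Ornstein--Uhlenbeck (OU) process with Hurst parameter $H=\alpha-1/2$. For other score scales they derive formally a Volterra equation with a state dependent coefficient $\bar U$, and they pose convergence to it as an open problem. For Hawkes and INAR($\infty$) models, the known limits of this kind \cite{JR,HXZ,WWZ} are affine, and are identified through a Riccati equation.

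The obstacle outside the affine class is uniqueness. General stability theorems for Volterra equations \cite{ACLP} identify limit points, but yield convergence only when the limit equation determines a law. Pathwise uniqueness is known for H\"older coefficients of exponent greater than $1/(2\alpha)$ \cite{MS,PS}. Xiong and Zheng \cite{XZ} recently showed that it fails for $\bar U(y)=y_+^q$ whenever $0<q<1/(2\alpha)$, and Huber \cite{Hub26} independently treated $1/2\le q<1/(2\alpha)$. In this range, uniqueness in law is known for $q=1/2$ \cite{MS,ALP}. For $q>1/2$, a dual process in the spirit of Mytnik \cite{Myt} is written down in \cite{Hub24} as a possible route, subject to the vanishing of an explosion term. For nondegenerate coefficients, Hamaguchi \cite{Ham} proves uniqueness in law under a regularity condition tied to the singularity of the kernel. For the related stochastic heat equation, Han \cite{Han} reaches every positive H\"older exponent.

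This paper proves uniqueness in law whenever $\bar U$ has at most linear growth and is the product of a monotone function and a positive continuous function. The coefficient may vanish, jump, or have an arbitrary modulus of continuity. To our knowledge this is new already for $y_+^q$ with $0<q<1/(2\alpha)$, $q\ne1/2$, for a positive two-valued coefficient, and for general positive continuous coefficients. We deduce that score-driven models converge to the solution, which contains the theorem of \cite{WH} as the case of constant $\bar U$. We also replace the moment assumption of \cite{WH} by a necessary and sufficient condition. For linear fractional processes, the role of the moment of order $1/H$ is known from \cite{WS,JN}. One family from \cite{WH} is not settled here, namely powers $|y|^q$ that are active on both sides of zero; see Section \ref{sec:conclusion}.

Our uniqueness proof places a smooth coefficient between a solution and a slightly transformed second solution, and compares expectations of convex functionals. We take the idea of combining such a comparison with a scaling argument from Li, Xiong and Yang \cite{LXY}, who use it for a stochastic heat equation with density dependent branching. The comparison goes back to \cite{Hajek,EJS} for one diffusion and to Cox, Fleischmann and Greven \cite{CFG} for interacting diffusions. Convex ordering for Volterra equations is studied in \cite{JP} under convexity conditions on the coefficient, which are not available here. Instead we use the score-driven recursion itself as a discretization. Its lag weights are nonnegative, so it can be made to preserve directional convexity exactly. A time dilation then absorbs the oscillation of the continuous factor of $\bar U$, and a shift of level absorbs that of the monotone factor.

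Section \ref{sec:model} sets up the model. Section \ref{sec:main} states and proves the main results, with two limit arguments postponed to the appendices. Section \ref{sec:examples} gives examples and Section \ref{sec:conclusion} concludes.

Notation. We write $H=\alpha-1/2$ and $y_+=\max(y,0)$. The norm $\|\cdot\|_p$ is that of $L^p$ or $\ell^p$, and $(f*\dd S)_t=\int_0^tf(t-s)\,\dd S_s$. Constants $C$ do not depend on $n$ and may change from line to line.

\section{Long memory score-driven models}\label{sec:model}

Fix $x_0,\theta\in\R$ and weights $\phi_i>0$ with $\sum_{i\ge1}\phi_i=1$. The $n$th model has a persistence $a_n\in(0,1)$, a scale $c_n\ne0$ and the intercept $\omega_n=(1-a_n)\theta c_n$. Given $\F_{k-1}$, the observation $y_k$ has a law with parameter $\lambda_k$. Let $\Delta M_k=S(\lambda_k)\nabla_k$ be its scaled score. The parameter follows
\begin{equation}\label{model}
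\lambda_k=\omega_n+a_n\sum_{i\ge1}\phi_i z_{k-i},\qquad z_k=\lambda_k+\Delta M_k\quad(k\ge0),\qquad z_k=c_nx_0\quad(k<0).
\end{equation}
For $x_0=0$ and $\theta\ne0$ this is the model of \cite{WH}. All we use about the score is that $\Delta M_k$ is $\F_k$-measurable and
\[
\E[\Delta M_k\mid\F_{k-1}]=0,\qquad \E[(\Delta M_k)^2\mid\F_{k-1}]=U^2(\lambda_k)
\]
for a Borel function $U\ge0$. Quasi scores \cite{BFL} are therefore included. The observation law, $S$ and $U$ may depend on $n$. Put
\[
h_n=\sqrt n\,(1-a_n),\qquad \Lambda_{n,k}=\frac{\lambda_k}{c_n},\qquad \xi_{n,k}=\frac{\Delta M_k}{h_nc_n},\qquad U_n(y)=\frac{U(c_ny)}{h_n|c_n|}.
\]
Then $\Lambda_{n,k}$ is $\F_{k-1}$-measurable, and $\xi_{n,k}$ has conditional variance $U_n^2(\Lambda_{n,k})$. We study the process $\Lambda^{(n)}_t=\Lambda_{n,\fl{nt}}$, $t\in[0,1]$. In these variables \eqref{model} reads
\begin{equation}\label{AR}
\Lambda_{n,k}=w_k+\sum_{j=0}^{k-1}a_n\phi_{k-j}(\Lambda_{n,j}+h_n\xi_{n,j}),\qquad w_k=(1-a_n)\theta+a_nx_0\sum_{i>k}\phi_i .
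\end{equation}
Let $\psi=\sum_{l\ge0}(a_n\phi)^{*l}$ be the renewal sequence, so that $\psi_0=1$ and $\sum_k\psi_k=(1-a_n)^{-1}$. Set $r_k=h_n\psi_k$ for $k\ge1$ and $r_k=0$ for $k\le0$. Solving \eqref{AR} gives
\begin{equation}\label{MA}
\Lambda_{n,k}=g_{n,k}+\sum_{j=0}^{k-1}r_{k-j}\xi_{n,j},\qquad g_{n,k}=\sum_{j=0}^k\psi_{k-j}w_j=x_0+(\theta-x_0)(1-a_n)\sum_{j=0}^k\psi_j .
\end{equation}

If $U_n$ approaches a function $\bar U$, the candidate limit is
\begin{equation}\label{SVE}
\Lambda_t=x_0+\frac{\kappa}{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\big\{(\theta-\Lambda_s)\,\dd s+\bar U(\Lambda_s)\,\dd W_s\big\},\qquad t\in[0,1].
\end{equation}
A \emph{solution} is a continuous adapted process satisfying \eqref{SVE} on some filtered space, with the usual conditions, that carries a Brownian motion $W$. If $\bar U$ has linear growth, every solution satisfies $\sup_t\|\Lambda_t\|_p<\infty$ for all $p$. This follows by stopping and Gronwall's lemma, as in \cite[Lemma 3.1]{ALP}.

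Let $f(t)=f^{\alpha,\kappa}(t)=\kappa t^{\alpha-1}E_{\alpha,\alpha}(-\kappa t^\alpha)\one_{\{t>0\}}$ be the Mittag-Leffler density, with Fourier transform $\kappa/(\kappa+(\ii u)^\alpha)$. Let $g(t)=x_0+(\theta-x_0)\int_0^tf(s)\,\dd s$. Since $f$ is the resolvent of the kernel $\kappa t^{\alpha-1}/\Gamma(\alpha)$, variation of constants \cite[Lemma 2.5]{ALP} gives
\begin{equation}\label{voc}
X_t=x_0+\frac{\kappa}{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\{(\theta-X_s)\,\dd s+\dd S_s\}\quad\Longleftrightarrow\quad X=g+f*\dd S
\end{equation}
for continuous $X$ and $\dd S=\beta\,\dd t+v\,\dd W$ with pathwise bounded adapted $\beta$ and $v$.

\section{Main results}\label{sec:main}

\begin{assumption}\label{a1}
There are a Borel function $\bar U\ge0$, a constant $C_0$ and a countable set $D\subset\R$ such that $U_n(y)\vee\bar U(y)\le C_0(1+|y|)$ for all $n$ and $y$, and, whenever $y_n\to y$,
\[
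U_n(y_n)\to\bar U(y)\quad\text{if }y\notin D,\qquad\quad \liminf_nU_n(y_n)>0\quad\text{if }y\in D\text{ and }\bar U(y)>0 .
\]
\end{assumption}

\begin{assumption}\label{a2}
For some $\alpha\in(1/2,1)$ and $K,\kappa>0$, we have $\phi_i\sim Ki^{-1-\alpha}$ and $\dfrac{\alpha n^\alpha(1-a_n)}{K\Gamma(1-\alpha)}\to\kappa$.
\end{assumption}

\begin{assumption}\label{a3}
For all $L,\varepsilon>0$,
\[
\frac1n\sum_{k<n}\one_{\{|\Lambda_{n,k}|\le L\}}\,\E\big[\xi_{n,k}^2\one_{\{|\xi_{n,k}|>\varepsilon\sqrt n\}}\mid\F_{k-1}\big]\toP0 .
\]
\end{assumption}

Assumption \ref{a2} gives $h_n\asymp n^{-H}$. We call $\bar U$ \emph{admissible} if it has at most linear growth and
\[
\bar U=U_{\rm m}U_{\rm c},\qquad U_{\rm m}:\R\to[0,\infty)\text{ monotone},\qquad U_{\rm c}:\R\to(0,\infty)\text{ continuous}.
\]

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a3} hold with $\bar U$ admissible. Then \eqref{SVE} has a solution $\Lambda$, unique in law, and the following hold.
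\begin{enumerate}[label=(\alph*)]
\item $\Lambda^{(n)}$ converges in law to $\Lambda$ in $L^2([0,1])$ and in the sense of finite dimensional distributions.
\item $\Lambda^{(n)}$ converges in law to $\Lambda$ in the Skorokhod space $\mathcal D([0,1])$ if and only if
\begin{equation}\label{J}
n^{-H}\max_{k<n}|\xi_{n,k}|\toP0 .
\end{equation}
It is enough to verify \eqref{J} with $\xi_{n,k}\one_{\{|\Lambda_{n,k}|\le L\}}$ in place of $\xi_{n,k}$, for every $L$.
\end{enumerate}
The same conclusions hold for any other $\bar U$ for which \eqref{SVE} has uniqueness in law, for instance a Lipschitz one.
\end{theorem}

\begin{remark}\label{rem:moments}
By Markov's inequality, Assumption \ref{a3} and \eqref{J} hold if, for some $p>1/H$ and every $L$, the moments $\E[|\xi_{n,k}|^p\one_{\{|\Lambda_{n,k}|\le L\}}]$ are bounded in $n$ and $k$. In the setting of \cite[Theorem 1]{WH} we have $1/(h_nc_n)=\theta/(\sqrt n\,\omega_n)\to\mu\ne0$ and $U(x)\to\gamma$ as $|x|\to\infty$. Assumption \ref{a1} then holds with $D=\{0\}$ and $\bar U\equiv|\mu|\gamma$. So that theorem, and the version with $p>1/H$ moments noted in \cite{WH}, are special cases.
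\end{remark}

The core of Theorem \ref{main} is the following result.

\begin{theorem}\label{unique}
Let $\alpha\in(1/2,1)$, $\kappa>0$ and $x_0,\theta\in\R$. If $\bar U$ is admissible, then any two solutions of \eqref{SVE} have the same law. If moreover $U_{\rm m}$ is lower semicontinuous, a solution exists.
\end{theorem}

For a score scale that does not depend on $n$, we obtain the regularly varying regime proposed in \cite{WH}.

\begin{corollary}\label{power}
Let Assumptions \ref{a2} and \ref{a3} hold. Let $U$ be locally bounded and independent of $n$, with $U(\pm x)/(x^q\mathsf L(x))\to\gamma_\pm$ as $x\to\infty$. Here $q\in[0,1)$, $\mathsf L$ is slowly varying, and $\mathsf L\equiv1$ if $q=0$. Let $c_n\to\infty$ with $h_nc_n\sim c_n^q\mathsf L(c_n)$. Then the conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\gamma_-=0$, or the model is nonnegative. In this case $\bar U(y)=\gamma_+y^q\one_{\{y>0\}}$.
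\item $q=0$ and $\inf U>0$. In this case $\bar U=\gamma_-\one_{(-\infty,0)}+\gamma_+\one_{[0,\infty)}$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{main} has four steps.
\begin{enumerate}[label=(\roman*)]
\item We record estimates for the renewal kernel (Lemma \ref{kernel}).
\item We compare solutions with a convexity preserving recursion (Proposition \ref{compare}) and deduce uniqueness in law.
\item We show that every limit point of $\Lambda^{(n)}$ in $L^2([0,1])$ solves \eqref{SVE} (Proposition \ref{limit}).
\item We show that \eqref{J} is equivalent to tightness in $\mathcal D([0,1])$ with continuous limits (Proposition \ref{skor}).
\end{enumerate}

\subsection{The renewal kernel}

Let $f_n=\sqrt n\,r_k$ on $[(k-1)/n,k/n)$, $k\in\mathbb Z$. The first two parts of the next lemma are essentially in \cite{WH}; we include a short proof.

\begin{lemma}\label{kernel}
Under Assumption \ref{a2} the following hold.
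\begin{enumerate}[label=(\alph*)]
\item $f_n\to f$ in $L^2(\R)$, $\max_{k\le n}|g_{n,k}-g(k/n)|\to0$, and $|g_{n,k}-g_{n,l}|\le C(|k-l|/n)^{1/2}$.
\item $0\le r_k\le h_n$, $\|r\|_2\le C$, and $\sum_{k\in\mathbb Z}(r_{k+d}-r_k)^2\le C(d/n)^{2H}$ for $d\ge1$.
\item If finite numbers $m_k\ge0$ satisfy $m_k\le A+B\sum_{j<k}r_{k-j}^2m_j$ for $0\le k\le n$, then $\max_km_k\le C_BA$, with $C_B$ independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat\phi(v)=\sum_k\phi_k\ee^{-\ii kv}$. The tail condition gives $1-\widehat\phi(v)\sim\alpha^{-1}K\Gamma(1-\alpha)(\ii v)^\alpha$ as $v\to0$. Also $\operatorname{Re}(1-\widehat\phi(v))\ge\phi_1(1-\cos v)$. Hence $\operatorname{Re}(1-\widehat\phi(v))\ge c|v|^\alpha$ on $[-\pi,\pi]$ for some $c>0$. It follows that
\[
\chi_n(u):=(1-a_n)\sum_{k\ge1}\psi_k\ee^{-\ii ku/n}=\frac{(1-a_n)a_n\widehat\phi(u/n)}{1-a_n\widehat\phi(u/n)}
\]
tends to $\kappa/(\kappa+(\ii u)^\alpha)$ and is bounded by $C/(1+|u|^\alpha)$ for $|u|\le\pi n$. By L\'evy's continuity theorem, $f_n(t)\,\dd t\to f(t)\,\dd t$ weakly. By Parseval's identity and dominated convergence,
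\[
\|f_n\|_2^2=\|r\|_2^2=\frac1{2\pi}\int_{-\pi n}^{\pi n}|\chi_n(u)|^2\,\dd u\to\|f\|_2^2 .
\]
So $f_n\to f$ in $L^2$. The rest of (a) follows from $g_{n,k}=x_0+(\theta-x_0)(1-a_n+\int_0^{k/n}f_n)$. Parseval's identity also bounds the sum in (b) by
\[
C\int_0^\infty\min\{1,(du/n)^2\}\,u^{-2\alpha}\,\dd u=C(d/n)^{2H}.
\]
We have $\psi_k\le1$, because $\psi_k$ is at most the probability that a renewal process with step law $\phi$ visits $k$.

By (b), $\sum_{k\le d}r_k^2\le C(d/n)^{2H}$. So there is a $\rho>0$, independent of $n$, with $B\sum_kr_k^2\ee^{-\rho k/n}\le1/2$. Then $\max_k\ee^{-\rho k/n}m_k\le2A$, which proves (c).
\end{proof}

\subsection{Uniqueness in law}

Fix weights $\phi$ and a sequence $a_n$ satisfying Assumption \ref{a2} for the given $\alpha$ and $\kappa$. Let $\sigma\in C_c^\infty(\R)$ be nonnegative, and let $Z^y$ solve $\dd Z=\sigma(Z)\,\dd B$, $Z_0=y$, for a Brownian motion $B$. The following facts are classical \cite{Hajek,EJS}.

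\begin{lemma}\label{onestep}
Let $\varphi:\R\to\R$ be convex and Lipschitz, and let $T>0$.
\begin{enumerate}[label=(\alph*)]
\item If $y\le y'$, then $Z^y_T\le Z^{y'}_T$ almost surely and $\E|Z^{y'}_T-Z^y_T|=y'-y$.
\item The function $y\mapsto\E\varphi(Z_T^y)$ is convex.
\item Let $N$ be a continuous square integrable martingale with $N_0=y$ and $\dd\langle N\rangle_t\le\sigma^2(N_t)\,\dd t$. Then $\E\varphi(N_T)\le\E\varphi(Z_T^y)$. If instead $\dd\langle N\rangle_t\ge\sigma^2(N_t)\,\dd t$, the reverse inequality holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the comparison theorem for scalar SDEs and the martingale property. For the rest, mollify $\varphi$ so that its derivatives of positive order are bounded. The same then holds for the space derivatives of $u(t,y)=\E\varphi(Z^y_t)$ on $[0,T]\times\R$, and $\partial_tu=\frac12\sigma^2u''$. So $\zeta=u''$ is a bounded solution of
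\[
\partial_t\zeta=\tfrac12\sigma^2\zeta''+(\sigma^2)'\zeta'+\tfrac12(\sigma^2)''\zeta,\qquad\zeta(0,\cdot)\ge0 .
\]
The Feynman--Kac formula gives $\zeta\ge0$, which is (b). By It\^o's formula, the finite variation part of $u(T-t,N_t)$ is $\frac12\int\zeta(T-t,N_t)\{\dd\langle N\rangle_t-\sigma^2(N_t)\,\dd t\}$. This gives (c).
\end{proof}

A continuous function $G$ on $\R^d$ is \emph{directionally convex} if
\[
G(x+a+a')-G(x+a)-G(x+a')+G(x)\ge0\qquad\text{for all }x\in\R^d\text{ and }a,a'\in[0,\infty)^d .
\]
By telescoping, it suffices to check this when $a$ and $a'$ lie on coordinate axes. For smooth $G$ it means that all second partial derivatives are nonnegative. The property is preserved by composition with a linear map having nonnegative entries, and it implies convexity along nonnegative directions.

Fix $t_1,\dots,t_d\in[0,1]$ and a directionally convex $G$ with $|G(x)-G(x')|\le\sum_i|x_i-x_i'|$. Write $F(X)=G(X_{t_1},\dots,X_{t_d})$ and $k_i=\fl{nt_i}$. Let $e_j\in\R^{n+1}$ have coordinates $a_n\phi_{k-j}\one_{\{k>j\}}$, $0\le k\le n$. For $x\in\R^{n+1}$ define, backwards in $j$,
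\begin{equation}\label{value}
u_n(x)=G(x_{k_1},\dots,x_{k_d}),\qquad u_j(x)=\E\,u_{j+1}\big(x+Z^{x_j}_{h_n^2}\,e_j\big),\quad 0\le j<n .
\end{equation}
With $w=(w_0,\dots,w_n)$ as in \eqref{AR}, put $V_n(\sigma;x_0,\theta)=u_0(w)$. This is the expected value of $G$ for the recursion \eqref{AR} in which each term $\Lambda_{n,j}+h_n\xi_{n,j}$ is obtained by running $Z$ from $\Lambda_{n,j}$ for the time $h_n^2$.

Let $b_k=\#\{i:k_i=k\}$ and $\ell_k=\sum_{m=k}^n\psi_{m-k}b_m$. Then
\begin{equation}\label{ell}
\ell_j=b_j+\sum_{k=j+1}^na_n\phi_{k-j}\ell_k,\qquad (1-a_n)\sum_{k=0}^n\ell_k\le d .
\end{equation}

\begin{lemma}\label{dcx}
Each $u_j$ is directionally convex, and
\begin{equation}\label{lip}
|u_j(x)-u_j(x')|\le\sum_{k<j}b_k|x_k-x_k'|+\sum_{k\ge j}\ell_k|x_k-x'_k| .
\end{equation}
Moreover $|V_n(\sigma;x_0,\theta)-V_n(\sigma;x_0-\delta,\theta-\delta)|\le d\delta$ for all $\delta\ge0$.
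\end{lemma}

\begin{proof}
The first two claims hold for $j=n$. Assume them for $j+1$, and consider the function $\Phi(x,y)=\E\,u_{j+1}(x+Z^y_{h_n^2}e_j)$ on $\R^{n+2}$. We check its second differences.

Those in two $x$-directions are nonnegative because those of $u_{j+1}$ are. For $a\ge0$, the map $z\mapsto u_{j+1}(x+a+ze_j)-u_{j+1}(x+ze_j)$ is nondecreasing, since $e_j\ge0$. So the mixed differences in $x$ and $y$ are nonnegative by Lemma \ref{onestep}(a). Finally $z\mapsto u_{j+1}(x+ze_j)$ is convex and Lipschitz, so $\Phi$ is convex in $y$ by Lemma \ref{onestep}(b). Hence $\Phi$ is directionally convex, and so is $u_j(x)=\Phi(x,x_j)$.

By \eqref{lip} for $j+1$ and Lemma \ref{onestep}(a),
\[
|u_j(x)-u_j(x')|\le\sum_{k\le j}b_k|x_k-x_k'|+\sum_{k>j}\ell_k\big(|x_k-x_k'|+a_n\phi_{k-j}|x_j-x_j'|\big).
\]
With \eqref{ell}, this is \eqref{lip} for $j$.

Lowering $x_0$ and $\theta$ by $\delta$ lowers each $w_k$ by some $\Delta w_k\ge0$. By \eqref{MA} it lowers each $g_{n,m}$ by exactly $\delta$. Thus $\sum_k\ell_k\Delta w_k=\sum_mb_m\delta=d\delta$, and the last claim follows from \eqref{lip} with $j=0$.
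\end{proof}

The bounds in Lemma \ref{dcx} do not involve $\sigma$. This is what allows the smooth coefficient to approach an irregular one.

\begin{proposition}\label{compare}
Let $X=g+f*(\beta\,\dd t+v\,\dd W)$ be continuous, where $\beta$ and $v\ge0$ are progressively measurable and $\sup_t(\|\beta_t\|_p+\|v_t\|_p)<\infty$ for all $p$. Let $C_1$ be an upper bound for $|x_0|$, $|\theta|$, $\sup_t\|\beta_t\|_2$, $\sup_t\|v_t\|_2$ and $\sup_y\sigma(y)/(1+|y|)$. Let $L,\eta>0$.
\begin{enumerate}[label=(\alph*)]
\item If $v_t\le\sigma(y)$ whenever $|X_t|\le L$ and $|y-X_t|\le\eta$, then
\[
\limsup_n\big\{\E F(X)-V_n(\sigma;x_0,\theta)\big\}\le d\sup_t\E|\beta_t|+C\,\Pb\big(\sup_t|X_t|\ge L\big)^{1/2}.
\]
\item If $v_t\ge\sigma(y)$ whenever $|X_t|\le L$ and $|y-X_t|\le\eta$, the same bound holds for $\limsup_n\{V_n(\sigma;x_0,\theta)-\E F(X)\}$.
\end{enumerate}
The constant $C$ depends only on $C_1$, $d$, $\phi$ and $(a_n)$.
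\end{proposition}

\begin{proof}
\emph{Step 1: discretization.} Put $M=\int v\,\dd W$ and $S=\int\beta\,\dd t+M$. Define $x^{0}=w$ and
\[
Y_j=x^{j}_j,\qquad x^{j+1}=x^{j}+\big\{Y_j+\sqrt n\,h_n(S_{(j+1)/n}-S_{j/n})\big\}e_j .
\]
Then $x^n=(Y_0,\dots,Y_n)$, and $Y$ satisfies \eqref{AR} with $\xi_{n,j}=\sqrt n(S_{(j+1)/n}-S_{j/n})$. By \eqref{MA},
\begin{equation}\label{Yk}
Y_k=g_{n,k}+\int_0^{k/n}f_n(k/n-s)\,\dd S_s .
\end{equation}
For $t\in[j/n,(j+1)/n)$ let $N_t=Y_j+\sqrt n\,h_n(M_t-M_{j/n})$.

By the Burkholder--Davis--Gundy inequality, $\|\int_0^1\gamma(s)\,\dd S_s\|_p\le C_p\|\gamma\|_2$ for deterministic $\gamma$ and $p\ge2$. Lemma \ref{kernel} therefore gives
\[
\max_k\|Y_k-X_{k/n}\|_2\to0,\qquad\|Y_k-Y_l\|_p\le C_p(|k-l|/n)^H .
\]
By Kolmogorov's criterion the polygonal interpolations of $Y$ are tight in $C([0,1])$, so they converge to $X$ uniformly in probability. Also $\E\sup_{t<1}|N_t-Y_{\fl{nt}}|^p\le C_pnh_n^p\to0$ for $p>1/H$. Hence
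\[
\sup_{t<1}|N_t-X_t|\toP0,\qquad \E u_n(Y)\to\E F(X).
\]
In particular the stopping time $\tau=\inf\{t<1:|N_t-X_t|\ge\eta\text{ or }|X_t|\ge L\}\wedge1$ satisfies $\limsup_n\Pb(\tau<1)\le\Pb(\sup_t|X_t|\ge L)$.

\emph{Step 2: continuation after $\tau$.} Enlarge the space by an independent Brownian motion $B$. Build $\widehat x^j$, $\widehat Y$ and $\widehat N$ as in Step 1 from
\[
\dd\widehat S_t=\one_{\{t\le\tau\}}\,\dd S_t+\one_{\{t>\tau\}}\,\sigma(\widehat N_t)\,\dd B_t .
\]
After $\tau$ this is a Lipschitz SDE for $\widehat N$ on each grid interval, so these processes are well defined. They agree with the original ones up to $\tau$. The volatility $\widehat v$ of $\widehat S$ equals $v$ before $\tau$ and $\sigma(\widehat N)$ afterwards. So for almost every $t$ we have $\widehat v_t\le\sigma(\widehat N_t)$ in case (a), and $\widehat v_t\ge\sigma(\widehat N_t)$ in case (b).

On the $j$th interval, $\E\widehat N_t^2\le\E\widehat Y_j^2+h_n^2(C_1^2+\|\sigma\|_\infty^2)\le\E\widehat Y_j^2+1$ for large $n$. Thus $\E\widehat v_t^2\le C(1+\E\widehat Y_j^2)$. Formula \eqref{Yk} for $\widehat Y$ and Lemma \ref{kernel}(c) give $\max_k\E\widehat Y_k^2\le C$ for large $n$, with $C$ as in the statement. The same bound holds for $Y$. Since $\widehat Y=Y$ on $\{\tau=1\}$, the Cauchy--Schwarz inequality yields
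\begin{equation}\label{hat}
|\E u_n(\widehat Y)-\E u_n(Y)|\le C\,\Pb(\tau<1)^{1/2}.
\end{equation}

\emph{Step 3: telescoping.} Consider case (a), and condition on the past at time $j/n$. By Lemma \ref{dcx} and \eqref{ell}, the function $\varphi(z)=u_{j+1}(\widehat x^j+ze_j)$ is convex and $\ell_j$-Lipschitz. We have $u_{j+1}(\widehat x^{j+1})=\varphi(\widehat N_{(j+1)/n-}+\Delta_j)$, where
\[
|\Delta_j|\le\sqrt n\,h_n\int_{j/n}^{(j+1)/n}|\beta_t|\,\dd t .
\]
On this grid interval $\widehat N$ is a martingale started at $\widehat x^j_j$, with $\dd\langle\widehat N\rangle_t\le nh_n^2\sigma^2(\widehat N_t)\,\dd t$. Multiply time by $nh_n^2$ and apply Lemma \ref{onestep}(c) with $T=h_n^2$. By \eqref{value},
\[
\E u_{j+1}(\widehat x^{j+1})\le\E u_j(\widehat x^j)+(1-a_n)\ell_j\sup_t\E|\beta_t| .
\]
Summing over $j$ and using \eqref{ell} gives $\E u_n(\widehat Y)\le u_0(w)+d\sup_t\E|\beta_t|$. With \eqref{hat} and Step 1, this proves (a). In case (b) the inequality from Lemma \ref{onestep}(c) is reversed, and we obtain $\E u_n(\widehat Y)\ge u_0(w)-d\sup_t\E|\beta_t|$.
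\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{unique}]
Let $X$ and $X'$ be solutions, possibly on different spaces. Replacing them by $-X$ and $-X'$ if necessary, we may assume that $U_{\rm m}$ is nondecreasing. Fix $L>0$ and $b\in(0,1)$. Choose $\delta\in(0,1-b)$ so small that
\[
U_{\rm c}(u)\ge b^{H/2}U_{\rm c}(u')\qquad\text{for all }u,u'\in[-L,L+1]\text{ with }|u-u'|\le\delta .
\]
Let $\rho$ be a smooth probability density supported in $[\delta/4,3\delta/4]$. Let $\chi$ be a smooth function with compact support and values in $[0,1]$, equal to one on $[-L-1,L+1]$. Put
\[
\sigma(y)=b^{H/2}\chi(y)\int\bar U(y+u)\rho(u)\,\dd u .
\]
Then $\sigma\in C_c^\infty(\R)$ and $\sigma(y)\le C(1+|y|)$, with $C$ independent of $L$, $b$ and $\delta$. If $|y-x|\le\delta/4$, the integral only involves values of $\bar U$ on $[x,x+\delta]$. The monotonicity of $U_{\rm m}$ and the choice of $\delta$ therefore give
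\begin{equation}\label{sandwich}
b^H\bar U(x)\le\sigma(y)\le\bar U(x+\delta)\qquad\text{whenever }|x|\le L\text{ and }|y-x|\le\delta/4 .
\end{equation}

We slow down $X$ and shift $X'$. Put $\widetilde X_t=X_{bt}$ and $\widetilde W_t=b^{-1/2}W_{bt}$. A change of variables in \eqref{SVE} gives
\[
\widetilde X_t=x_0+\frac{\kappa}{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\big\{b^\alpha(\theta-\widetilde X_s)\,\dd s+b^H\bar U(\widetilde X_s)\,\dd\widetilde W_s\big\}.
\]
By \eqref{voc}, $\widetilde X$ has the form required in Proposition \ref{compare}, with $\beta=(b^\alpha-1)(\theta-\widetilde X)$ and $v=b^H\bar U(\widetilde X)$. By the left inequality in \eqref{sandwich}, part (a) applies with $\eta=\delta/4$.

The process $X''=X'-\delta$ has the required form for the data $(x_0-\delta,\theta-\delta)$, with $\beta=0$ and $v=\bar U(X''+\delta)$. By the right inequality in \eqref{sandwich}, part (b) applies. In both cases $C_1$ can be taken independent of $L$, $b$ and $\delta$.

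By Lemma \ref{dcx}, the two values of $V_n$ differ by at most $d\delta$. Also $|F(X'')-F(X')|\le d\delta$. Letting $n\to\infty$, we obtain
\[
\E F(\widetilde X)\le\E F(X')+2d\delta+C(1-b^\alpha)+C\,\Pb\big(\sup_t|X_t|\ge L\big)^{1/2}+C\,\Pb\big(\sup_t|X'_t|\ge L-1\big)^{1/2}.
\]
Let $b\uparrow1$ and then $L\to\infty$. Since $X$ is continuous and bounded in $L^2$, this gives $\E F(X)\le\E F(X')$. By symmetry, $\E F(X)=\E F(X')$ for every Lipschitz directionally convex $G$.

Finally, let $G_0(x)=\{1+(x_1+\dots+x_d)^2\}^{1/2}$. Its second partial derivatives are continuous and strictly positive. So for $\Phi\in C_c^\infty(\R^d)$ and large $A$, both $AG_0$ and $\Phi+AG_0$ are Lipschitz and directionally convex. Subtracting, we get $\E\Phi(X_{t_1},\dots,X_{t_d})=\E\Phi(X'_{t_1},\dots,X'_{t_d})$. Hence $X$ and $X'$ have the same law.
\end{proof}

\subsection{Proof of the main theorem}

The exceptional set $D$ is handled by the next lemma. Its proof freezes the volatility over a short interval, an idea due to Fournier and Printems \cite{FP}. It takes the place of the discrete delocalization estimate used in \cite{WH}.

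\begin{lemma}\label{level}
Let $X=g+f*(v\,\dd W)$, where $v\ge0$ is predictable and $\E\int_0^1v_t^2\,\dd t<\infty$. For each $y\in\R$, we have $v_t\one_{\{X_t=y\}}=0$ for $\dd t\otimes\Pb$-almost every $(t,\omega)$.
\end{lemma}

\begin{proof}
Let $s_\varepsilon^2=\int_0^\varepsilon f^2$. For $t>\varepsilon$ write
\[
X_t=X_t^\varepsilon+s_\varepsilon\big(v_{t-\varepsilon}\Gamma^\varepsilon_t+R^\varepsilon_t\big),\qquad R_t^\varepsilon=\frac1{s_\varepsilon}\int_{t-\varepsilon}^tf(t-s)(v_s-v_{t-\varepsilon})\,\dd W_s .
\]
Here $X^\varepsilon_t$ is known at time $t-\varepsilon$, and $\Gamma_t^\varepsilon$ is standard normal and independent of the past at that time. By the It\^o isometry and the continuity of translations in $L^2(\dd t\otimes\Pb)$, we have $\int_\varepsilon^1\E|R_t^\varepsilon|^2\,\dd t\to0$ as $\varepsilon\to0$. The normal density is less than $1/2$, so for $\eta,\eta'>0$,
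\[
\Pb(X_t=y,\ v_{t-\varepsilon}>\eta)\le\Pb(|R_t^\varepsilon|>\eta')+\eta'/\eta .
\]
Integrate over $t$ and let $\varepsilon\to0$. Since $v_{\cdot-\varepsilon}\to v$ in measure, the set $\{X=y,\ v>2\eta\}$ has measure at most $\eta'/\eta$. Now let $\eta'\to0$ and then $\eta\to0$.
\end{proof}

The next two propositions do not require $\bar U$ to be admissible. They are proved in Appendices \ref{app:limit} and \ref{app:skor}.

\begin{proposition}\label{limit}
Under Assumptions \ref{a1}--\ref{a3}, every subsequence of $\Lambda^{(n)}$ has a further subsequence that converges in law to a solution of \eqref{SVE}, in $L^2([0,1])$ and in the sense of finite dimensional distributions.
\end{proposition}

\begin{proposition}\label{skor}
Let Assumptions \ref{a1} and \ref{a2} hold, and let the finite dimensional distributions of $\Lambda^{(n)}$ converge to those of a continuous process $\Lambda$. If $\Lambda^{(n)}\Rightarrow\Lambda$ in $\mathcal D([0,1])$, then \eqref{J} holds. Conversely, if $n^{-H}\max_{k<n}|\xi_{n,k}|\one_{\{|\Lambda_{n,k}|\le L\}}\toP0$ for every $L$, then $\Lambda^{(n)}\Rightarrow\Lambda$ in $\mathcal D([0,1])$.
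\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{limit} provides a solution. By uniqueness in law, all subsequential limits coincide, which gives (a). Proposition \ref{skor} then gives (b).
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{unique}]
Take $\xi_{n,k}=\bar U(\Lambda_{n,k})\varepsilon_k$ in \eqref{AR}, with independent standard normal $\varepsilon_k$. Let $D$ be the set of jumps of $U_{\rm m}$. Assumption \ref{a1} holds by lower semicontinuity, and Assumption \ref{a3} holds by Remark \ref{rem:moments}. Apply Proposition \ref{limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
If the model is nonnegative, we may redefine $U=0$ on $(-\infty,0)$, so that $\gamma_-=0$. We have $U_n(y)=(1+o(1))\,U(c_ny)/(c_n^q\mathsf L(c_n))$. By the uniform convergence theorem for regularly varying functions, $U_n\to\bar U$ locally uniformly on $\R\setminus\{0\}$. For $q=0$ the functions $U_n$ are uniformly bounded. For $q>0$, the bound $\sup_{|x|\le c_n}U(x)\le Cc_n^q\mathsf L(c_n)$ and Potter's bounds give $U_n(y)\le C(1+|y|)$; see \cite[Section 1.5]{BGT}. In case (i) we have $\bar U(0)=0$, and in case (ii) the $U_n$ are uniformly bounded away from zero. So Assumption \ref{a1} holds with $D=\{0\}$. In both cases $\bar U$ is monotone.
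\end{proof}

\section{Examples}\label{sec:examples}

Assumption \ref{a2} is in force throughout this section.

\subsection{Tweedie observations and rough CEV limits}

Let $x_0\ge0$ and $\theta,c_n,\gamma>0$. Given $\F_{k-1}$, let $y_k$ have the Tweedie law with mean $\lambda_k$ and variance $\nu_n\lambda_k^{2q}$, where $q\in[1/2,1]$ \cite{Jor}. This is a scaled Poisson law for $q=1/2$, a compound Poisson--gamma law for $1/2<q<1$, and a gamma law for $q=1$. Inverse Fisher scaling gives $\Delta M_k=y_k-\lambda_k$. Hence $z_k=y_k\ge0$ and $\lambda_k>0$.

Choose $\nu_nc_n^{2q-2}=\gamma^2h_n^2$; for $q<1$ one can keep $\nu_n=1$. Then $U_n(y)=\gamma y_+^q$. Given $\Lambda_{n,k}=y$, the cumulant of $\xi_{n,k}$ of order $j\ge2$ is
\[
C_j\gamma^{2j-2}h_n^{j-2}y^{1+(j-1)(2q-1)},
\]
with $C_j$ depending only on $j$ and $q$. So Remark \ref{rem:moments} applies. By Theorem \ref{main}, $\Lambda^{(n)}$ converges in $\mathcal D([0,1])$ to the rough constant elasticity of variance (CEV) process
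\begin{equation}\label{cev}
\Lambda_t=x_0+\frac{\kappa}{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\big\{(\theta-\Lambda_s)\,\dd s+\gamma\Lambda_s^q\,\dd W_s\big\},\qquad\Lambda\ge0 .
\end{equation}
For $1/2<q<1/(2\alpha)$ this equation is neither affine nor pathwise unique \cite{XZ,Hub26}.

\subsection{Smaller exponents}

Keep $x_0\ge0$ and $\theta>0$, and let $q\in[0,1)$. Let $y_k$ be conditionally gamma with mean $\lambda_k$ and shape $(1+\lambda_k)^{2-2q}$, and use the quasi score $\Delta M_k=y_k-\lambda_k$. Then $U(\lambda)=\lambda(1+\lambda)^{q-1}\sim\lambda^q$. The shape is at least one, so all standardized moments are bounded. With $c_n=h_n^{-1/(1-q)}$, Corollary \ref{power}(i) and Remark \ref{rem:moments} give convergence in $\mathcal D([0,1])$. For $0<q<1$ the limit is \eqref{cev} with $\gamma=1$.

For $q=0$ the limit is the solution of \eqref{SVE} with $\bar U=\one_{(0,\infty)}$. It is nonnegative, so it is not the rough OU process, although $U(\lambda)\to1$. By Lemma \ref{level} the rough OU process spends no time at zero. Hence both processes solve \eqref{SVE} with $\bar U=\one_{\R\setminus\{0\}}$, and monotonicity cannot simply be dropped from Theorem \ref{unique}.

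\subsection{EGARCH($\infty$) with state dependent volatility of volatility}

Let $y_k=\ee^{\lambda_k}\varepsilon_k$, where the $\varepsilon_k$ are i.i.d.\ with $\E\varepsilon_k^2=1$ and $\operatorname{Var}(\varepsilon_k^2)=\gamma^2\in(0,\infty)$. Use the Gaussian quasi score $\nabla_k=\varepsilon_k^2-1$. Take $c_n=1/h_n$ and $S(\lambda)=s(\lambda/c_n)$, where $s$ is admissible and bounded away from zero and infinity. For example, $s$ may take one value on each half line, in which case $S$ does not depend on $n$.

Then $\xi_{n,k}=s(\Lambda_{n,k})(\varepsilon_k^2-1)$, and Assumptions \ref{a1} and \ref{a3} hold with $\bar U=\gamma s$. So Theorem \ref{main}(a) applies for every $H\in(0,1/2)$. Condition \eqref{J} says that $n\,\Pb(\varepsilon_0^2>\eta n^H)\to0$ for all $\eta>0$. Therefore convergence in $\mathcal D([0,1])$ holds if and only if
\[
x^{2/H}\,\Pb(|\varepsilon_0|>x)\to0\qquad\text{as }x\to\infty .
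\]
For standardized Student innovations with $\nu$ degrees of freedom, finite dimensional convergence holds for all $\nu>4$, while Skorokhod convergence holds exactly when $\nu>2/H$. At the value $H=0.12$ used in the simulations of \cite{WH}, this threshold is $50/3$.

\section{Conclusion}\label{sec:conclusion}

Long memory score-driven models converge to rough Volterra equations well beyond the OU and affine cases, and condition \eqref{J} decides whether the convergence holds in the Skorokhod space. The recursion also serves as a tool for the limit equation, since its nonnegative weights give the convex comparison behind uniqueness in law.

One family from \cite{WH} is not covered by Theorem \ref{unique}: signed models with $0<q<1$ and $\gamma_+,\gamma_->0$. Proposition \ref{limit} shows that all their limit points solve \eqref{SVE} with $\bar U(y)=\gamma_+y_+^q+\gamma_-(-y)_+^q$. Theorem \ref{main} gives convergence whenever that equation has uniqueness in law; see \cite{MS,PS} for uniqueness results when $q>1/(2\alpha)$. For $q\le1/(2\alpha)$ we do not prove convergence of the full sequence. The example with $q=0$ above suggests that the limit may then depend on how the model behaves near zero. We also obtain no rate of convergence.

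\appendix

\section{Proof of Proposition \ref{limit}}\label{app:limit}

\emph{Step 1: tightness in $L^2$.} By \eqref{MA} and Assumption \ref{a1}, the numbers $m_k=\E\Lambda_{n,k}^2$ are finite and satisfy $m_k\le C+C\sum_{j<k}r_{k-j}^2m_j$. Lemma \ref{kernel} then gives
\begin{equation}\label{second}
\E|\Lambda^{(n)}_t|^2\le C,\qquad \E|\Lambda^{(n)}_t-\Lambda^{(n)}_s|^2\le C(|t-s|+1/n)^{2H}.
\end{equation}
Let $\Pi_N$ be the orthogonal projection onto step functions with mesh $1/N$. Then $\E\|\Lambda^{(n)}-\Pi_N\Lambda^{(n)}\|_2^2\le C(1/N+1/n)^{2H}$, and $\Pi_N\Lambda^{(n)}$ is tight for each $N$. Hence $\Lambda^{(n)}$ is tight in $L^2([0,1])$.

\emph{Step 2: the martingale.} Put
\[
M^{(n)}_t=\frac1{\sqrt n}\sum_{j<\fl{nt}}\xi_{n,j},\qquad A^{(n)}_t=\langle M^{(n)}\rangle_t=\int_0^{\fl{nt}/n}U_n^2(\Lambda^{(n)}_s)\,\dd s .
\]
The squares of the elements of a compact subset of $L^2$ are uniformly integrable. By Step 1 and the growth bound, $A^{(n)}$ is therefore $C$-tight. For the same reason, Assumption \ref{a3} remains true without the indicator of $\{|\Lambda_{n,k}|\le L\}$.

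We use three standard facts about square integrable martingales.
\begin{itemize}
\item $C$-tightness of $A^{(n)}$ implies tightness of $M^{(n)}$ \cite[Theorem VI.4.13]{JS}.
\item The conditional Lindeberg condition and tightness of $A_1^{(n)}$ imply that the largest jump of $M^{(n)}$ and $\sup_t|[M^{(n)}]_t-A^{(n)}_t|$ tend to zero in probability \cite[Theorem 2.23]{HH}.
\item If $M^{(n)}\Rightarrow M$ and $\sup_n\E|M_1^{(n)}|^2<\infty$, then $(M^{(n)},[M^{(n)}])\Rightarrow(M,[M])$ \cite[Section VI.6]{JS}.
\end{itemize}
So, along a subsequence, $(\Lambda^{(n)},M^{(n)},A^{(n)})\Rightarrow(\Lambda,M,A)$, where $M$ is continuous and $A=[M]$. As $M^{(n)}$ is bounded in $L^2$, the limit $M$ is a martingale in the augmented filtration generated by $M$ and $\int_0^\cdot\Lambda_s\,\dd s$.

By Skorokhod's representation and a further extraction, we may assume that the convergence is almost sure and that $\Lambda^{(n)}_t\to\Lambda_t$ for almost every $(t,\omega)$. For almost every $\omega$, the functions $U_n^2(\Lambda^{(n)})$ are uniformly integrable and their primitives converge to $A$. Thus $A=\int v^2\,\dd t$ for a predictable $v\ge0$, and $U_n^2(\Lambda^{(n)})\to v^2$ weakly in $L^1([0,1])$. By Fatou's lemma, almost everywhere,
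\begin{equation}\label{between}
\liminf_nU_n(\Lambda_t^{(n)})\le v_t\le\limsup_nU_n(\Lambda^{(n)}_t)\le C_0(1+|\Lambda_t|).
\end{equation}
On an extension of the space, $M=\int v\,\dd W$ for a Brownian motion $W$.

\emph{Step 3: the equation.} Formula \eqref{MA} says that $\Lambda^{(n)}_t=g_{n,\fl{nt}}+\int_{[0,t]}f_n(t-s)\,\dd M_s^{(n)}$. Integrate in $t$ and pass to the limit with Lemma \ref{kernel}(a). This gives
\[
\int_0^t\Lambda_s\,\dd s=\int_0^tg(s)\,\dd s+\int_0^tf(t-s)M_s\,\dd s .
\]
By \eqref{second}, $\E\int_0^1\Lambda_t^2\,\dd t<\infty$. The stochastic Fubini theorem then gives $\Lambda=g+f*(v\,\dd W)$ almost everywhere.

To obtain a continuous version, take a predictable version of $\Lambda$ and write $v=\vartheta(1+|\Lambda|)$, with $\vartheta$ predictable and $0\le\vartheta\le C_0$. The equation $X=g+f*\{\vartheta(1+|X|)\,\dd W\}$ has a uniformly Lipschitz random coefficient. Picard iteration gives a solution with $\sup_t\|X_t\|_p<\infty$ for all $p$. Since $\|f(\cdot+h)-f\|_2\le C|h|^H$ by Plancherel's identity, Kolmogorov's criterion shows that $X$ has a continuous version. The integrable function $m(t)=\E|X_t-\Lambda_t|^2$ satisfies $m\le C_0^2\,f^2*m$, so it vanishes almost everywhere. We replace $\Lambda$ by $X$.

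By \eqref{between} and Assumption \ref{a1}, $v=\bar U(\Lambda)$ almost everywhere on $\{\Lambda\notin D\}$. Let $y\in D$. By Lemma \ref{level}, $v=0$ almost everywhere on $\{\Lambda=y\}$. If $\bar U(y)=0$, this is the required identity. If $\bar U(y)>0$, then \eqref{between} gives $v>0$ almost everywhere on $\{\Lambda=y\}$, so this set is null. As $D$ is countable, $v=\bar U(\Lambda)$ almost everywhere. By \eqref{voc}, $\Lambda$ solves \eqref{SVE}.

\emph{Step 4: finite dimensional distributions.} Let $I\subset[0,1]$ be an interval of length $\delta$ containing $t$. By \eqref{second}, $\Lambda^{(n)}_t$ is within $C(\delta+1/n)^H$ of $\delta^{-1}\int_I\Lambda^{(n)}_s\,\dd s$ in $L^2(\Pb)$. Finitely many such averages converge jointly in law to those of $\Lambda$. Letting $\delta\to0$ and using the continuity of $\Lambda$ completes the proof.\qed

\section{Proof of Proposition \ref{skor}}\label{app:skor}

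\emph{Necessity.} Suppose that $\Lambda^{(n)}\Rightarrow\Lambda$ in $\mathcal D([0,1])$. Since $\Lambda$ is continuous, $\max_k|\Lambda_{n,k}|$ is tight, and $J_n=\max_{k<n}|\Lambda_{n,k+1}-\Lambda_{n,k}|\toP0$. By \eqref{MA},
\[
\Lambda_{n,k+1}-\Lambda_{n,k}=\pi_k+r_1\xi_{n,k},
\]
where $\pi_k$ is $\F_{k-1}$-measurable and $r_1=h_na_n\phi_1\asymp n^{-H}$.

Fix $L,\eta>0$. Let $\tau$ be the first $k<n$ with $|\pi_k|>2\eta$ and $|\Lambda_{n,k}|\le L$, and let $\tau=n$ if there is none. For $k<n$, the event $\{\tau=k\}$ lies in $\F_{k-1}$. On it, Chebyshev's inequality gives $\Pb(r_1|\xi_{n,k}|>\eta\mid\F_{k-1})\le1/2$ for large $n$. Hence $\Pb(\tau<n)\le2\Pb(J_n>\eta)\to0$. On the event that $\tau=n$, $J_n\le\eta$ and $\max_k|\Lambda_{n,k}|\le L$, we have $r_1\max_{k<n}|\xi_{n,k}|\le3\eta$. Letting $L\to\infty$ proves \eqref{J}.

\medskip
\emph{Sufficiency.} Fix $L$. Let $\tau=\inf\{k:|\Lambda_{n,k}|>L\}$, and put
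\[
\zeta_j=\xi_{n,j}\one_{\{j<\tau\}},\qquad Q_k=\sum_{j<k}r_{k-j}\zeta_j .
\]
The $\zeta_j$ are martingale differences with conditional variances at most $C$, where constants may now depend on $L$. For $k\le\tau\wedge n$ we have $\Lambda_{n,k}=g_{n,k}+Q_k$. We first show that $Q_{\fl{n\cdot}}$ is $C$-tight.

\emph{Step 1: truncation.} Choose $\delta_n\to0$ with $\delta_n\ge1/\log n$ such that the events $E_j=\{|\zeta_j|>\delta_nn^H\}$ satisfy $\Pb(\bigcup_{j<n}E_j)\to0$. Let $p_j=\Pb(E_j\mid\F_{j-1})$. The sum of the $p_j$, $j<n$, up to and including the first $j$ for which $E_j$ occurs has expectation $\Pb(\bigcup_{j<n}E_j)$. Therefore $\sum_{j<n}p_j\toP0$. Put
\[
\zeta_j'=\zeta_j\one_{E_j^c}-\E[\zeta_j\one_{E_j^c}\mid\F_{j-1}],\qquad Q'_k=\sum_{j<k}r_{k-j}\zeta_j' .
\]
The centering term equals $-\E[\zeta_j\one_{E_j}\mid\F_{j-1}]$, so its modulus is at most $C\sqrt{p_j}$. Outside $\bigcup_{j<n}E_j$, the Cauchy--Schwarz inequality gives $\max_k|Q_k-Q_k'|\le C\|r\|_2(\sum_{j<n}p_j)^{1/2}$. Thus $\max_k|Q_k-Q'_k|\toP0$. The $\zeta_j'$ are martingale differences with conditional variances at most $C$, and $|\zeta_j'|\le2\delta_nn^H$.

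\emph{Step 2: short lags.} Let $m=\lceil n^\alpha\rceil$, $\bar r_k=m^{-1}\sum_{i=0}^{m-1}r_{k-i}$ and $\bar Q_k=\sum_{j<k}\bar r_{k-j}\zeta_j'$. By Lemma \ref{kernel}(b), $Q'_k-\bar Q_k$ is the terminal value of a martingale with increments bounded by $B_n=2\delta_nn^Hh_n\asymp\delta_n$ and predictable quadratic variation at most $\Sigma_n=Cn^{-2H(1-\alpha)}$. For such a martingale, Freedman's inequality \cite[Theorem 1.6]{Fre} gives
\[
\Pb(|Q_k'-\bar Q_k|\ge x)\le2\Big(\frac{\ee\,\Sigma_n}{B_nx}\Big)^{x/B_n}.
\]
For fixed $x>0$ and large $n$, the base is at most $n^{-H(1-\alpha)}$, and the exponent tends to infinity. So the bound is $o(1/n)$, and $\max_k|Q'_k-\bar Q_k|\toP0$.

\emph{Step 3: long lags.} We have $0\le\bar r_k\le m^{-1/2}\|r\|_2\le Cn^{-\alpha/2}$. By convexity, $\bar r$ satisfies the translation bound of Lemma \ref{kernel}(b). So $\bar Q_k-\bar Q_l$ is the terminal value of a martingale with increments at most $Cn^{H-\alpha/2}=Cn^{-(1-\alpha)/2}$ and predictable quadratic variation at most $C(|k-l|/n)^{2H}$. Burkholder's inequality \cite[Theorem 2.11]{HH} bounds its $L^p$ norm by a constant times the sum of the first bound and the square root of the second. For $k\ne l$ and $p\ge2$, this gives
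\[
\|\bar Q_k-\bar Q_l\|_p\le C_p(|k-l|/n)^{\min\{H,(1-\alpha)/2\}}.
\]
By Kolmogorov's criterion, $\bar Q_{\fl{n\cdot}}$ is $C$-tight. By Steps 1 and 2 and Lemma \ref{kernel}(a), so is $g_{n,\fl{n\cdot}}+Q_{\fl{n\cdot}}$.

\emph{Step 4: removing the stopping.} Fix an integer $N$. Suppose that $\tau\le n$, and that $g_{n,k}+Q_k$ varies by at most one over any $n/N+1$ consecutive steps. At the last index of the form $\fl{ni/N}$ not exceeding $\tau$, we then have $|\Lambda^{(n)}_{i/N}|>L-1$. Let $n\to\infty$ and then $N\to\infty$. Finite dimensional convergence and Step 3 give
\[
\limsup_n\Pb(\tau\le n)\le\Pb\big(\sup_t|\Lambda_t|\ge L-1\big).
\]
The right side tends to zero as $L\to\infty$. On $\{\tau>n\}$ the process $\Lambda^{(n)}$ equals $g_{n,\fl{n\cdot}}+Q_{\fl{n\cdot}}$. Hence $\Lambda^{(n)}$ is $C$-tight, and its finite dimensional distributions identify the limit.\qed

\end{document}
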